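\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
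\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\begin{document}

\title[Garsia--Haiman modules with moving rows]{The incidence ideal on Hilbert schemes and \\ the $N!/2^d$-theorem for Garsia--Haiman modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two Young diagrams of size $N$, with any number of rows, differ by moving $d$ cells from one row to another. We prove that their Garsia--Haiman modules meet in a subspace of dimension $N!/2^d$. More generally, we find the dimension and the bigraded character of the intersection when cells are distributed in all possible ways over a nested family of sets of rows. One case is the formula $N!/k^d$, which for $d=1$ is the $N!/k$-theorem. We also prove that the Garsia--Haiman modules along any sequence of diagrams in which only one row loses cells generate a distributive lattice. The proofs rest on three descriptions of the ideal of the incidence locus in a product of two Hilbert schemes.
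\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the relative position of the Garsia--Haiman modules of diagrams which differ in many cells. For $\lambda\vdash N$ put $\Delta_\lambda=\det(x_i^ay_i^b)$, where $1\le i\le N$ and $(a,b)$ runs over the cells of $\lambda$. The partial derivatives of $\Delta_\lambda$ of all orders span the Garsia--Haiman module $\GH_\lambda\subset\C[x_1,y_1,\dots,x_N,y_N]$. Haiman~\cite{H01} proved that it has dimension $N!$ and bigraded Frobenius character $\widetilde H_\lambda(X;q,t)$.

Garsia and Haiman~\cite{GH96} predicted that two such modules meet in dimension $N!/2$ when the diagrams differ in one cell. Bergeron and Garsia~\cite{BG} predicted $N!/k$ for the $k$ diagrams obtained from a diagram of size $N+1$ by deleting one of $k$ given corners. Khoroshkin and Makedonskyi~\cite{KM} proved the first prediction for two-row diagrams, and showed that the modules of all two-row diagrams of size $N$ generate a distributive lattice. Guo, Kang, Su and Xiong~\cite{GKSX} then proved the $N!/k$-conjecture in general, with its character formula and a common basis for the $k$ modules. In their theorem any two of the diagrams still differ in a single cell. Diagrams further apart have been compared for two rows~\cite{KM} and for hooks~\cite{ARR,Arm}. We allow both any number of rows and any number of moving cells.

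Rows are numbered from $0$. We regard partitions as integer vectors, write $\eps_a$ for the unit vector of the row $a$, and put $\eps_B=\sum_{a\in B}\eps_a$. All results below also hold with columns in place of rows.

\subsection{Distributivity and the \texorpdfstring{$N!/2^d$}{N!/2\^{}d}-theorem}

\begin{introthm}\label{thm:A}
Let $\lambda^0,\dots,\lambda^d\vdash N$. Suppose that there is a row $r$ such that $\lambda^0_b\le\lambda^1_b\le\dots\le\lambda^d_b$ for every $b\ne r$. Then $\GH_{\lambda^0},\dots,\GH_{\lambda^d}$ generate a distributive lattice. More precisely, $\C[x_1,y_1,\dots,x_N,y_N]$ has a bihomogeneous basis such that each $\GH_{\lambda^j}$ is spanned by basis vectors, and for each basis vector $v$ the set $\{j: v\in\GH_{\lambda^j}\}$ is an interval.
\end{introthm}

The two-row diagrams form such a sequence, and so do the hooks. Every diagram $\mu\vdash N$ is joined to $(N)$ by such a sequence.

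\begin{introthm}\label{thm:B}
Let $\lambda,\mu\vdash N$ differ in exactly two rows, say $\mu=\lambda-d\eps_a+d\eps_b$ with $d\ge1$. Then
\[
\dim\big(\GH_\lambda\cap\GH_\mu\big)=\frac{N!}{2^d},
\]
and the intersection is isomorphic to the permutation module $\C[\sS_N/\sS_2^{\,d}]$.
\end{introthm}

For two-row diagrams, Theorem~\ref{thm:A} and the case $d=1$ of Theorem~\ref{thm:B} give Theorems~C and~D of~\cite{KM}. Our two theorems determine the dimensions of all members of the lattice generated by the diagrams on the segment from $\lambda$ to $\mu$ (Corollary~\ref{cor:intervals}).

\subsection{Several moving rows}\label{ssec:intro-several}

Fix a partition $\nu$, finite sets of rows $A_1\subset A_2\subset\dots\subset A_d$ (equalities are allowed), and decompositions $|A_i|=k_i=l_i+m_i$ with $l_i,m_i\ge1$. A \emph{choice} is a sequence $B=(B_1,\dots,B_d)$ with $B_i\subset A_i$ and $|B_i|=l_i$. Put
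\[
\lambda(B)=\nu+\eps_{B_1}+\dots+\eps_{B_d},\qquad
u_{i,a}(B)=q^{(\nu+\eps_{B_1}+\dots+\eps_{B_{i-1}})_a}\,t^a,\qquad N=|\nu|+\sum_il_i .
\]
A choice is \emph{extremal} if, for some linear order on $A_d$, every $B_i$ is an initial segment of $A_i$. Define rational numbers $\gamma(l,m)$ by
\[
\gamma(l,m)=\det\big(f_{l-i+j}\big)_{i,j=1}^m,\qquad\text{where}\quad
\sum_{n}f_nz^n=\frac{-\log(1-z)}{z(1-z)^{m-1}} .
\]
Thus $\gamma(k-1,1)=\frac1k$, $\gamma(1,2)=\frac5{12}$ and $\gamma(2,2)=\frac{17}{72}$.

\begin{introthm}\label{thm:C}
Assume that all $\lambda(B)$ are partitions, and let $V=\bigcap_B\GH_{\lambda(B)}$.
\begin{enumerate}
\item $V$ is already the intersection over the extremal choices.
\item The bigraded Frobenius character of $V$ is
\begin{equation}\label{eq:char}
\ch V=\sum_B\widetilde H_{\lambda(B)}(X;q,t)\prod_{i=1}^d\ \prod_{a\in B_i,\ b\in A_i\setminus B_i}\frac{1}{1-u_{i,a}(B)/u_{i,b}(B)} .
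\end{equation}
In particular, this sum is Schur positive with coefficients in $\mathbb Z_{\ge0}[q,t]$.
\item $\dim V=N!\,\prod_{i=1}^d\gamma(l_i,m_i)$.
\end{enumerate}
\end{introthm}

If all $m_i=1$, the dimension is $N!/(k_1\cdots k_d)$. Taking in addition $A_i=A$ and $\nu=\rho-d\eps_A$, we get the following.

\begin{corollary}\label{cor:kd}
Let $\rho\vdash N+d$, and let $A$ be a set of $k\ge2$ rows such that $\rho-d\eps_a$ is a partition for every $a\in A$. Then
\[
\dim\bigcap_{a\in A}\GH_{\rho-d\eps_a}=\frac{N!}{k^d}.
\]
\end{corollary}

The character and dimension formulas of~\cite{GKSX} are the case $d=m_1=1$ of Theorem~\ref{thm:C}. In that case~\eqref{eq:char} is the Macdonald intersection polynomial, whose value at $q=t=1$ was found in~\cite{KLO}. For $d=1$, sums of this type were studied by Kim and Oh~\cite{KO}, who used them to extend the conjectures of Bergeron and Garsia.

We do not obtain a formula for an arbitrary set of diagrams. Remarks~\ref{rem:nested} and~\ref{rem:nonlocal} show that two natural extensions are false. The product formula fails if the $A_i$ are not nested, and for general pairs the ratio $\dim(\GH_\lambda\cap\GH_\mu)/N!$ is not determined by the shapes of $\lambda\setminus\mu$ and $\mu\setminus\lambda$.

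\subsection{The incidence ideal}

From~\cite{GKX,GKSX} we take the idea of identifying an intersection with the sections of the dual Procesi bundle on a projective family of ideals, and then applying localization. There the family is a projective space. Here it is a tower of Grassmann bundles, of the kind used to resolve affine Schubert varieties. From~\cite{KM} we take the idea of deducing distributivity from two chains of ideals.

The necessary vanishing theorems are proved by a different method. We bring in a second Hilbert scheme and the ideal of the locus of pairs of subschemes which meet. Theorem~\ref{thm:incidence} describes this ideal in three ways. These descriptions were suggested by the Macdonald--Koornwinder duality and the identity of Garsia, Haiman and Tesler~\cite{GHT}. Comparing them reduces the vanishing of cohomology to a dimension count in the second Hilbert scheme.

\subsection{Organization of the paper}

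Section~\ref{sec:procesi} states the known results that we use and proves two small lemmas. Section~\ref{sec:incidence} treats the incidence ideal and derives two vanishing criteria. Section~\ref{sec:rows} applies them to prove Theorems~\ref{thm:A}--\ref{thm:C}. The evaluation of~\eqref{eq:char} at $q=t=1$ is in Appendix~\ref{app:special}.

\section{The Procesi bundle}\label{sec:procesi}

\subsection{Known results}

\begin{notation}
We work over $\C$ and put $R_n=\C[x_1,y_1,\dots,x_n,y_n]$. The cell $(a,b)$ lies in the row $b$ and corresponds to the monomial $x^ay^b$, of weight $q^at^b$. The monomials outside $\lambda$ span the ideal $I_\lambda\subset\C[x,y]$. The annihilator of $\Delta_\lambda$ is $J_\lambda\subset R_N$. The apolarity pairing identifies $\GH_\lambda$ with the space of linear forms on $R_N$ that vanish on $J_\lambda$. A complex \emph{lives in degrees $\le\delta$} if its cohomology vanishes in higher degrees.
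\end{notation}

Let $H_n$ be the Hilbert scheme of $n$ points in the plane. It is smooth of dimension $2n$. We write $I_W$ and $\cO_W=\C[x,y]/I_W$ both for a single subscheme $W\in H_n$ and for the universal sheaves, and $\cO(1)=\det\cO_W$. The subschemes supported at a given point form an irreducible variety of dimension $n-1$~\cite{Br}. The other fibers of the Hilbert--Chow morphism are products of such varieties and have smaller dimension.

The Procesi bundle $P_n=(R_n\otimes\cO)/\cJ$ is the direct image on $H_n$ of the structure sheaf of the isospectral Hilbert scheme $X_n\subset H_n\times\C^{2n}$. Its fiber at $W$ is denoted by $P_W$.

\begin{theorem}[Haiman]\label{thm:Haiman}\leavevmode
\begin{enumerate}
\item $P_n$ is locally free. Its invariant part is $\cO$, its sign part is $\Lambda^n\cO_W=\cO(1)$, and multiplication induces an $R_n$-linear isomorphism $P_n^*\simeq P_n(-1)\otimes\sgn$. The fiber at $I_\lambda$ is $R_n/J_\lambda$, with character $\widetilde H_\lambda$.
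\item $X_n$ is flat over $\C[y_1,\dots,y_n]$.
\item Near a disjoint union $W'\sqcup W''$ the scheme $H_n$ is \'etale locally $H_{n'}\times H_{n''}$, and there $P_n$ is induced from $P_{n'}\boxtimes P_{n''}$.
\item $\mathrm R\Hom(P_n,P_n)=R_n\rtimes\sS_n$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are in~\cite[\S3]{H01}. Part (4) expresses the derived McKay equivalence~\cite{BKR}, \cite[\S2]{H02}.

Let $P_n^{(j)}\subset P_n$ be the invariants of the group $\sS_{n-j}$ permuting the last $n-j$ points. The multisymmetric polynomials in these points are generated by power sums, and the power sums over all $n$ points are sections of $\cO$. Hence $P_n^{(j)}$ is a quotient of $\cO_W^{\otimes j}$, and so of $R_j\otimes\cO$. In particular $P_n^{(1)}=\cO_W$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:acyclic}
Let $K$ be a complex of finite free modules, with terms in degrees $-\delta,\dots,0$, over a regular local ring of dimension $D$.
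\begin{enumerate}
\item If $\delta\le D$ and $H^{<0}(K)$ has finite length, then $H^{<0}(K)=0$.
\item If $\delta<D$ and $H^\bullet(K)$ has finite length, then $K$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the acyclicity lemma of~\cite{PS}. Part (2) follows, because a nonzero module of finite length has projective dimension $D$.
\end{proof}

We always apply this lemma at a generic point of the support of the cohomology in question.

The \emph{width} of $W\in H_n$ is $w(W)=\dim\cO_W/(y)$. For a monomial ideal it is the number of columns. Part (2) of the next lemma follows Haiman's proof of the triangularity of $\widetilde H_\lambda$ in~\cite{H99}.

\begin{lemma}\label{lem:width}\leavevmode
\begin{enumerate}
\item In every Hilbert--Chow fiber of $H_n$, the locus $w\ge s$ has dimension at most $n-s$.
\item If $w(W)<j\le n$, the $\sS_j$-sign part of $P_W\Lt_{\C[y_1,\dots,y_j]}\C$ is zero.
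\end{enumerate}
\end{lemma}
\begin{proof}
(1) Length and width are additive in disjoint unions. So it suffices to bound the locus $w=s$ among subschemes supported at one point. For $s=0$ the bound is clear. Otherwise we may take the point to be the origin, and we use induction on $n$.

The ideal $I_{W'}=(I_W:y)$ has colength $n-s$, and $I_W=(x^s+yg)+yI_{W'}$ for some $g$. Thus $W$ is determined by $W'$ and the class of $g$ in $\cO_{W'}$. Since $I_W\subset I_{W'}$, this class satisfies $yg=-x^s$. The solutions form an affine space of dimension $s'=w(W')$. By induction the possible $W'$ of width $s'$ form a set of dimension at most $n-s-s'$, which gives the bound.

(2) By Theorem~\ref{thm:Haiman}(2), the complex $P_n\Lt_{\C[y_1,\dots,y_j]}\C$ is the coherent sheaf $P_n/(y_1,\dots,y_j)$. The ordinary fiber of its sign part at $W$ is a quotient of $\Lambda^j(\cO_W/(y))\otimes R_{n-j}=0$. So the sign part vanishes near $W$, and its derived fiber vanishes too.
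\end{proof}

\section{The incidence ideal}\label{sec:incidence}

\subsection{Three descriptions}

We work on $H_n\times H_N$, with points $(W,Z)$. The \emph{incidence ideal} $\cF$ is the zeroth Fitting ideal of the coherent sheaf
\[
M=\cO_W\otimes_{\C[x,y]}\cO_Z .
\]
For a complex $K$ of sheaves of $R_n\rtimes\sS_n$-modules on $H_N$ we define a complex on $H_n\times H_N$ by
\[
\langle P_n,K\rangle=(P_n\Lt_{R_n}K)^{\sS_n}.
\]
The same notation is used with $P_n^*$ or one of its fibers, and with the two factors exchanged. We apply it to two objects.

The first is $I_Z^{\boxtimes n}\subset R_n\otimes\cO_{H_N}$, the $n$-th tensor power of $I_Z$ over $\cO_{H_N}$.

To define the second, let $T\subset\{1,\dots,n\}$ have $j$ elements. Let $P^T=(R_n\otimes\cO_{H_N})/\cJ^T$ be the quotient $P_N^{(j)}\otimes R_{n-j}$, in which the variables labelled by $T$ act on the first factor. We put $P^T=0$ if $j>N$. The surjections $P^T\to P^{T\cup\{i\}}$, with the usual signs in the differential and in the action of $\sS_n$, give a complex
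\[
\cK_n=\Big[\,P^{\varnothing}\to\bigoplus_{|T|=1}P^T\to\dots\to P^{\{1,\dots,n\}}\Big]
\]
in degrees $0,\dots,n$.

\begin{theorem}\label{thm:incidence}
In the derived category of $H_n\times H_N$,
\[
\cF\ \simeq\ \langle P_n^*,I_Z^{\boxtimes n}\rangle\ \simeq\ \langle P_N^*,I_W^{\boxtimes N}\rangle\ \simeq\ \langle P_n,\cK_n\rangle .
\]
\end{theorem}
\begin{proof}
We compare lengths of complexes with codimensions, as in~\cite{BKR,H02}. Put $m=\min(n,N)$. The case $m=0$ is trivial, so let $m\ge1$. Consider the pairs $(W,Z)$ with exactly $c$ common points, of multiplicities $a_1,\dots,a_c$ in $W$ and $b_1,\dots,b_c$ in $Z$. They form a locus of codimension at least
\begin{equation}\label{eq:codim}
\sum_i\big((a_i-1)+(b_i-1)+2\big)=\sum_i(a_i+b_i).
\end{equation}

\emph{Step 1: the first two descriptions.} The inclusion $I_Z^{\boxtimes n}\subset R_n\otimes\cO$ induces a map
\[
\phi\colon\langle P_n^*,I_Z^{\boxtimes n}\rangle\to(P_n^*)^{\sS_n}=\cO .
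\]
The universal ideal on $\C^2\times H_N$ has projective dimension at most $1$, since the universal subscheme is Cohen--Macaulay of codimension $2$. It is trivial off this subscheme. The complex $P_n^*\Lt_{R_n}I_Z^{\boxtimes n}$ is the direct image from $X_n\times H_N$ of a line bundle tensored with $n$ pullbacks of this ideal, one for each point of $W$. Over $(W,Z)$ only $a=\sum a_i$ of these points lie in $Z$.

Since $X_n\to H_n$ is finite and flat, the cone of $\phi$ is represented near $(W,Z)$ by vector bundles in degrees $-a-1,\dots,0$. It is exact there if $a=0$. If $a>0$, then~\eqref{eq:codim} is at least $a+1$. By Lemma~\ref{lem:acyclic}(1) the cone has no cohomology in negative degrees. Hence the source of $\phi$ is isomorphic to the image of $H^0(\phi)$.

By Theorem~\ref{thm:Haiman}(1), this image, twisted by $\cO(1)$, is generated by the elements $g_1\wedge\dots\wedge g_n\in\Lambda^n\cO_W$ with $g_i\in I_Z$. These are the maximal minors of the presentation $I_Z\to\cO_W\to M\to0$. So the image is $\cF$. The second description follows by symmetry. We have also shown that $\cO/\cF$ has projective dimension at most $m+1$.

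\emph{Step 2: the terms of the third complex.} By Frobenius reciprocity, $\langle P_n,\cK_n^j\rangle$ is the $\sS_j$-sign part of $P_n^{(j)}\Lt_{R_j}P_N^{(j)}$. The Koszul resolution of the diagonal of $\C^{2j}$ represents it by vector bundles in degrees $-2j,\dots,0$. It is exact unless $\sum\min(a_i,b_i)\ge j$, and by~\eqref{eq:codim} this locus has codimension at least $2j$. By Lemma~\ref{lem:acyclic}(1) it is a sheaf $\cT^j$, of projective dimension at most $2j$. Therefore
\[
\langle P_n,\cK_n\rangle\simeq\cT=[\cT^0\to\cT^1\to\dots\to\cT^m],\qquad\cT^0=\cO,\quad\cT^1=M .
\]
The surjections $\cO_W^{\otimes j}\to P_n^{(j)}$ and $\cO_Z^{\otimes j}\to P_N^{(j)}$ make $\cT$ a quotient of the complex $\Lambda^\bullet M$ with differential $1\wedge-$. The sheaf $M$ is a quotient of a vector bundle of rank $m$ in which the section $1$ vanishes nowhere. So $\Lambda^mM=1\wedge\Lambda^{m-1}M$, and $H^m(\cT)=0$.

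\emph{Step 3: the comparison.} The ideal $\cF$ annihilates $M$, so there is a map of complexes $\cF\to\cT$. We prove by induction on $n+N$ that its cone
\[
K=[\cO/\cF\to\cT^1\to\dots\to\cT^m]
\]
is exact. The bounds on projective dimensions show that $K$ is locally represented by vector bundles in degrees $-m-1,\dots,m$. Since $H^m(K)=0$, the degrees $-m-1,\dots,m-1$ suffice. By Lemma~\ref{lem:acyclic}(2) it is enough to show that $K$ is exact outside codimension $2m+1$.

Suppose that $W\cup Z$ has at least two points, and split them into two nonempty groups. By Theorem~\ref{thm:Haiman}(3) we have \'etale locally $M=M'\oplus M''$, $\cF=\cF'\boxtimes\cF''$ and $\cT=\cT'\boxtimes\cT''$, compatibly with the map $\cF\to\cT$. So $K$ is exact at $(W,Z)$ by induction.

The remaining pairs, supported at a single common point, form an irreducible locus of codimension $n+N\ge2m$. It contains the pair in which $W$ and $Z$ lie on the two different coordinate axes. Near this pair $M$ is generated by $1$. Hence $M=\cO/\cF$ and $\cT^j=0$ for $j\ge2$, so $K$ is exact there. Thus the cohomology of $K$ is supported in a proper closed subset of the locus, of codimension greater than $2m$.
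\end{proof}

\subsection{Two vanishing criteria}

Let $Y$ be a projective scheme with a morphism to $H_N$. We write $I$, $P$, $P^{(j)}$, $\cJ$ and $\cK_n$ for the pullbacks to $Y$ of $I_Z$, $P_N$, $P_N^{(j)}$, $\cJ$ and $\cK_n$. All of these are flat over $H_N$.

Let $G$ be a bounded complex of coherent sheaves on $Y$. Let $\cG_n$ be the derived direct image on $H_n$ of $G\Lt\cF$, with $\cF$ pulled back to $H_n\times Y$ in the derived sense. This complex has bounded coherent cohomology. Theorem~\ref{thm:incidence}, base change and the projection formula give
\begin{align}
\cG_n&\simeq\big(\RG(Y,G\otimes P^*)\Lt_{R_N}I_W^{\boxtimes N}\big)^{\sS_N},\label{eq:a}\\
\cG_n\Lt\C_W&\simeq\RG\big(Y,G\Lt\langle P_W^*,I^{\boxtimes n}\rangle\big),\label{eq:b}\\
\RG(H_n,P_n^*\otimes\cG_n)&\simeq\RG(Y,G\otimes\cK_n).\label{eq:c}
\end{align}
Here $\C_W$ is the residue field at $W$. For~\eqref{eq:c} we also used that the natural map $K\to\RG(H_n,P_n^*\otimes\langle P_n,K\rangle)$ is an isomorphism for every complex $K$ of $R_n\rtimes\sS_n$-modules. It suffices to check this on a free module, where it is Theorem~\ref{thm:Haiman}(4).

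The Hilbert--Chow morphism is proper with affine target. So a coherent sheaf on $H_n$ whose support meets every fiber in dimension at most $e$ has no cohomology above degree $e$.

\begin{proposition}\label{prop:shift}
Let $G$ be a line bundle on $Y$ and let $s\ge1$. Suppose that
\[
\RG\big(Y,G\otimes\langle P_W^*,I^{\boxtimes n}\rangle\big)=0\qquad\text{for all $n\ge0$ and all $W\in H_n$ with $w(W)<s$.}
\]
If $\RG(Y,G\otimes P^*)$ lives in degrees $\le\delta$, then $\RG(Y,G\otimes P)$ lives in degrees $\le\delta-s$.
\end{proposition}
\begin{proof}
By~\eqref{eq:a} the complex $\cG_n$ lives in degrees $\le\delta$. By~\eqref{eq:b} it is supported on the locus $w\ge s$. Lemma~\ref{lem:width}(1) and~\eqref{eq:c} now show that $\RG(Y,G\otimes\cK_n)$ lives in degrees $\le\delta+n-s$.

We prove by induction on $n=0,\dots,N$ that $\RG(Y,G\otimes P^{(n)})$ lives in degrees $\le\delta-s$. The last term of $\cK_n$ gives an exact sequence
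\[
0\to P^{(n)}[-n]\to\cK_n\to\cK'\to0 .
\]
The terms of $\cK'$ lie in degrees $<n$ and are direct sums of copies of the $P^{(j)}$ with $j<n$. By induction $\RG(Y,G\otimes\cK')$ lives in degrees $\le\delta-s+n-1$. The long exact sequence completes the inductive step. Finally, $P^{(N)}=P$.
\end{proof}

\begin{proposition}\label{prop:relations}
Suppose that all subschemes parametrized by $Y$ are supported at the origin, and that $\RG(Y,G\Lt F)$ lives in degrees $\le0$ for every quasi-coherent sheaf $F$. Put $\tau(F)=H^0(Y,G\Lt F)$. If $\tau\big(\Lambda^n(I/xI)\big)=0$ for all $n\ge0$, then $\tau(\cJ)=0$.
\end{proposition}
\begin{proof}
The functor $\tau$ is right exact and commutes with direct sums. Let $1\le n\le N$. By~\eqref{eq:b}, the complex $\cG_n$ lives in degrees $\le0$, and the fiber of $H^0(\cG_n)$ at $W$ is
\[
\tau\big((P_W^*\otimes_{R_n}I^{\boxtimes n})^{\sS_n}\big).
\]
Let $W$ lie on a line $x=c$. Then $P_W^*\simeq P_W\otimes\sgn$ is a quotient of $R_n/(x_1-c,\dots,x_n-c)\otimes\sgn$. So the argument of $\tau$ is a quotient of $\Lambda^n(I/(x-c)I)$. This sheaf is killed by $\tau$: for $c=0$ by hypothesis, and for $c\ne0$ because it is free and $\tau(\cO)=0$. Hence $W$ is not in the support of $H^0(\cG_n)$.

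Every Hilbert--Chow fiber of dimension $n-1$ is irreducible and contains such a $W$. So the support of $H^0(\cG_n)$ meets all fibers in dimension at most $n-2$. The other cohomology sheaves of $\cG_n$ lie in negative degrees. By~\eqref{eq:c} we get $H^{n-1}(Y,G\otimes\cK_n)=0$.

The complex $\cK_n$ is the quotient of the exact complex $\bigoplus_TR_n\otimes\cO$ by its subcomplex $\bigoplus_T\cJ^T$. Write $\cJ^{(n)}=\ker(R_n\otimes\cO\to P^{(n)})$. Then $H^n(\cK_n)=0$, and there is an exact sequence
\[
\bigoplus_{i=1}^n\cJ^{(n-1)}\otimes\C[x_i,y_i]\to\cJ^{(n)}\to H^{n-1}(\cK_n)\to0 .
\]
Moreover $\tau(H^{n-1}(\cK_n))=H^{n-1}(Y,G\otimes\cK_n)=0$. Starting from $\cJ^{(0)}=0$, we obtain $\tau(\cJ^{(n)})=0$ for all $n\le N$. The case $n=N$ is the claim.
\end{proof}

\section{Garsia--Haiman modules with moving rows}\label{sec:rows}

\subsection{Set-up}\label{ssec:setup}

We use the notation of \S\ref{ssec:intro-several} and assume that all $\lambda(B)$ are partitions. Put $\rho=\nu+\sum_i\eps_{A_i}$. For each row $r$ there is a choice $B$ in which no $B_i$ contains $r$, and $B_i$ contains $r+1$ whenever $A_i$ does. The inequality $\lambda(B)_r\ge\lambda(B)_{r+1}$ then reads $\nu_r\ge\rho_{r+1}$. So $\rho$ is a partition, and
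\begin{equation}\label{eq:strip}
yI_\nu\subset I_\rho .
\end{equation}

Let $Y_j$ parametrize the chains of $\C[x]$-submodules $I_\nu=I_0\supset I_1\supset\dots\supset I_j$ such that
\[
xI_{i-1}\subset I_i,\qquad\dim I_{i-1}/I_i=l_i,\qquad x^{\nu_r}y^r\in I_i\ \text{ for all }r\notin A_i .
\]
Put $Y=Y_d$. We have $I_\rho\subset I_d\subset I_\nu$, so $I_d$ is an ideal by~\eqref{eq:strip}. This defines a morphism $Y\to H_N$ with $I=I_d$. The geometric form of Theorem~\ref{thm:C} is as follows.

\begin{theorem}\label{thm:geometric}
The bundle $P^*$ has no higher cohomology on $Y$, and
\[
H^0(Y,P^*)=\bigcap_B\GH_{\lambda(B)}=\bigcap_{B\text{ extremal}}\GH_{\lambda(B)} .
\]
\end{theorem}

To describe $Y$, let $L_i\subset L_i'$ be the intersections of $I_i\subset I_{i-1}$ with $\bigoplus_{a\in A_i}\C[x]y^a$. Consider the vector bundles
\[
E_i=L_i/xL_i,\qquad E_i'=L_i'/xL_i',\qquad Q_i=L_i'/L_i,\qquad S_i=L_i/xL_i',
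\]
of ranks $k_i,k_i,l_i,m_i$. Put $A_0=\varnothing$ and $E_0=0$. Because the sets $A_i$ are nested, $E_i'$ is the direct sum of $E_{i-1}$ and a trivial bundle with basis $A_i\setminus A_{i-1}$. The projection $\pi_i\colon Y_i\to Y_{i-1}$ is the Grassmann bundle of rank $l_i$ quotients of $E_i'$, and there are exact sequences
\begin{equation}\label{eq:taut}
0\to S_i\to E_i'\to Q_i\to0,\qquad0\to Q_i\xrightarrow{\ x\ }E_i\to S_i\to0 .
\end{equation}
So $Y$ is smooth, connected and projective, of dimension $\sum l_im_i$. All $\det E_i$ and $\det E_i'$ are trivial, and therefore $\cO(-1)\simeq\bigotimes_i\det S_i$ on $Y$. The sheaf $I/xI$ is the direct sum of $E_d$ and a free sheaf.

The torus $(\C^*)^2$ of the plane acts on $Y$. Different rows have different $y$-degrees, so the fixed points are the monomial chains. There is one such point $p_B$ for each choice $B$, and it maps to $I_{\lambda(B)}$.

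We use Bott's theorem in the following form~\cite[\S4.1]{We}. Let $\alpha\in\mathbb Z^{l_i}$ and $\beta\in\mathbb Z^{m_i}$ be dominant weights, with entries numbered from $1$. Let $\bS$ denote Schur functors, and put $\varrho=(k_i-1,\dots,1,0)$. If $(\alpha,\beta)+\varrho$ has a repeated entry, then $\mathrm R\pi_{i*}(\bS_\alpha Q_i\otimes\bS_\beta S_i)=0$. Otherwise this direct image is a shift of $\bS_\kappa E_i'$, where $\kappa+\varrho$ is the decreasing rearrangement of $(\alpha,\beta)+\varrho$.

\subsection{Schur functors of bounded width}

The \emph{width} of a dominant weight is its first entry minus its last entry. Let $\mathcal D_i(w)$ be the triangulated subcategory of $D^b(Y_i)$ generated by the bundles $\bS_\kappa E_i$ with $\kappa$ of width at most $w$. It is zero for $w<0$. For $w\ge0$ we let $\mathcal D_0(w)$ be the whole derived category of the point $Y_0$.

\begin{lemma}\label{lem:belongs}
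For every $W\in H_n$ the complex $\langle P_W^*,I^{\boxtimes n}\rangle$ belongs to $\mathcal D_d(w(W))$.
\end{lemma}
\begin{proof}
Put $w=w(W)$ and $U=I/I_\rho$. This is a vector bundle on which $x$ is nilpotent and, by~\eqref{eq:strip}, $y$ acts by zero. The sheaf $I^{\boxtimes n}$ has a filtration whose quotients are induced from $U^{\boxtimes j}\boxtimes I_\rho^{\boxtimes(n-j)}$, $0\le j\le n$. The $j$-th quotient contributes
\[
\big(K_j\Lt_{\C[x_1,\dots,x_j]}U^{\boxtimes j}\big)^{\sS_j},\qquad
K_j=\Big(\big(P_W^*\Lt_{\C[y_1,\dots,y_j]}\C\big)\Lt_{R_{n-j}}I_\rho^{\boxtimes(n-j)}\Big)^{\sS_{n-j}} .
\]
The complex $K_j$ has finite-dimensional total cohomology. If $j>w$, this cohomology has no $\sS_{w+1}$-invariants, by Lemma~\ref{lem:width}(2) for the first $w+1$ variables and the isomorphism $P_W^*\simeq P_W\otimes\sgn$. So for every $j$ it contains only Specht modules $\mathrm{Sp}_\kappa$ whose diagrams have at most $w$ columns.

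It suffices to replace $K_j$ by a composition factor of its cohomology as a $\C[x_1,\dots,x_j]\rtimes\sS_j$-module. A factor supported away from the origin contributes zero. Any other factor is some $\mathrm{Sp}_\kappa$ as above, with the $x_i$ acting by zero. It contributes
\[
\big(\mathrm{Sp}_\kappa\otimes(U\Lt_{\C[x]}\C)^{\otimes j}\big)^{\sS_j}.
\]
Now $U$ is the quotient of $L_d$ by a constant free $\C[x]$-module, so $U\Lt_{\C[x]}\C=[\cO^{k_d}\to E_d]$ with $E_d$ in degree $0$. Hence the terms of the displayed complex are direct sums of bundles $\bS_\alpha E_d$ with $\alpha\subset\kappa$. These weights have width at most $w$.
\end{proof}

For $1\le c<k_i$ put $\sigma_i(c)=\min(c,\,k_i-c,\,l_i,\,m_i)$. These numbers are the lengths of the diagonals of an $l_i\times m_i$ rectangle. So the numbers $s(c)=\sum_{i:\,k_i>c}\sigma_i(c)$ satisfy
\begin{equation}\label{eq:sum}
\sum_{c=1}^{k_d-1}s(c)=\sum_il_im_i=\dim Y .
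\end{equation}

\begin{lemma}\label{lem:Bott}
If $1\le c<k_d$ and $w<s(c)$, then $\RG(Y,K(-c))=0$ for all $K\in\mathcal D_d(w)$.
\end{lemma}
\begin{proof}
We claim that for $c<k_i$ the functor $\mathrm R\pi_{i*}(-\otimes(\det S_i)^c)$ maps $\mathcal D_i(w)$ to $\mathcal D_{i-1}(w-\sigma_i(c))$, for any $w$. The indices with $k_i>c$ form a final segment of $1,\dots,d$. Pushing forward along these steps then proves the lemma.

Since $\det E_i$ is trivial, it suffices to treat $\bS_\theta E_i$ with all entries of $\theta$ in $[0,w]$. By~\eqref{eq:taut} it is filtered by bundles $\bS_\alpha Q_i\otimes\bS_\beta S_i$ with all entries of $\alpha$ and $\beta$ in $[0,w]$. The twist adds $c$ to the entries of $\beta$. Write $l=l_i$ and $m=m_i$. By Bott's theorem the direct image is zero or a shift of $\bS_\kappa E_i'$, where
\[
\kappa_1=\max(\alpha_1,\beta_1+c-l)\le w+\max(0,c-l),\qquad
\kappa_{k_i}=\min(\alpha_l+m,\beta_m+c)\ge\min(m,c).
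\]
We have $\min(m,c)-\max(0,c-l)=\sigma_i(c)$, so $\kappa$ has width at most $w-\sigma_i(c)$. Finally, $\bS_\kappa E_i'$ is a direct sum of bundles $\bS_{\kappa'}E_{i-1}$ with all entries of $\kappa'$ between $\kappa_{k_i}$ and $\kappa_1$. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:detect}
A section of $\Lambda^\bullet E_d$ that vanishes at $p_B$ for all extremal $B$ is zero.
\end{lemma}
\begin{proof}
By~\eqref{eq:taut}, both $\Lambda^jE_i'$ and $\Lambda^jE_i$ are filtered by the bundles $\Lambda^aQ_i\otimes\Lambda^{j-a}S_i$. The one with $a=\min(j,l_i)$ is a quotient of the former and a subbundle of the latter. All the others have zero derived direct image by Bott's theorem. So the composite $\Lambda^jE_i'\to\Lambda^jE_i$ through this bundle induces an isomorphism on global sections.

Extend these maps by the identity on the exterior algebra of the rows in $A_d\setminus A_i$, and compose them for $i=1,\dots,d$. We obtain an isomorphism
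\[
\Lambda^\bullet\C^{A_d}\simeq H^0(Y,\Lambda^\bullet E_d).
\]
At $p_B$ all the exterior algebras involved have bases $e_D$ indexed by the subsets $D\subset A_d$. The $i$-th map sends $e_D$ to $e_D$ if $D\cap A_i$ contains $B_i$ or is contained in it, and to $0$ otherwise. Given $D$, order $A_d$ so that $D$ is an initial segment, and let $B$ be the corresponding extremal choice. Then $e_D$ survives all $d$ maps. So the value of a section at $p_B$ determines its coefficient of $e_D$.
\end{proof}

\subsection{The main theorems and their proofs}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Let $1\le c<k_d$. By Lemmas~\ref{lem:belongs} and~\ref{lem:Bott}, Proposition~\ref{prop:shift} applies with $G=\cO(-c)$ and $s=s(c)$. As $P^*\simeq P(-1)$, it says that if $\RG(Y,P(-c-1))$ lives in degrees $\le\delta$, then $\RG(Y,P(-c))$ lives in degrees $\le\delta-s(c)$. The complex $\RG(Y,P(-k_d))$ lives in degrees $\le\dim Y$. We apply the implication for $c=k_d-1,\dots,1$. By~\eqref{eq:sum}, the complex $\RG(Y,P(-1))$ lives in degrees $\le0$.

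Since $H^0(Y,\cO)=\C$, a section of $P^*$ is a linear form $\varphi$ on $R_N$ for which the composite
\[
\cJ\to R_N\otimes\cO\xrightarrow{\ \varphi\ }\cO
\]
is zero. Such a form lies in every $\GH_{\lambda(B)}$. Conversely, suppose that $\varphi\in\GH_{\lambda(B)}$ for all extremal $B$. Then the composite takes values in the ideal sheaf $\mathfrak a$ of the set of extremal points $p_B$. It remains to prove that $\Hom(\cJ,\mathfrak a)=0$.

Put $G=\mathrm R\mathcal{H}om(\mathfrak a,\omega_Y)[\dim Y]$. By Serre duality, the dual of $\RG(Y,G\Lt F)$ is $\mathrm R\Hom(F,\mathfrak a)$. So we are in the setting of Proposition~\ref{prop:relations}, with $\tau(F)^*=\Hom(F,\mathfrak a)$. The sheaf $\Lambda^n(I/xI)$ is a direct sum of bundles $\Lambda^jE_d$, and $(\Lambda^jE_d)^*\simeq\Lambda^{k_d-j}E_d$. By Lemma~\ref{lem:detect} we have $\Hom(\Lambda^jE_d,\mathfrak a)=0$. The proposition gives $\Hom(\cJ,\mathfrak a)=0$.
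\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (1) is contained in Theorem~\ref{thm:geometric}. The module $V$ has the same bigraded character as $R_N/\sum_BJ_{\lambda(B)}$, which is the equivariant dual of $H^0(Y,P^*)$. As the higher cohomology vanishes, we may compute it by the Atiyah--Bott formula for each isotypic part of $P^*$. The tangent space at $p_B$ has the character of $\bigoplus_i\Hom(S_i,Q_i)$. Its weights are $u_{i,a}(B)/u_{i,b}(B)$ with $a\in B_i$ and $b\in A_i\setminus B_i$. Dualizing the formula for $\chi(Y,P^*)$ gives~\eqref{eq:char}. Part (3) is then Proposition~\ref{prop:special}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\nu=\lambda\cap\mu$, $A_1=\dots=A_d=\{a,b\}$ and $l_i=m_i=1$. The vectors $\lambda(B)$ lie on the segment from $\lambda$ to $\mu$, so they are partitions. The extremal ones are $\lambda$ and $\mu$. By Theorem~\ref{thm:C} and Proposition~\ref{prop:special}(2), the intersection has ungraded Frobenius character $h_2^dp_1^{N-2d}$. This is the character of $\C[\sS_N/\sS_2^{\,d}]$.
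\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that each step moves exactly one cell. Indeed, repetitions can be dropped. If $\lambda,\mu$ are consecutive, choose a chain $\lambda\cap\mu=\mu^{(0)}\subset\mu^{(1)}\subset\dots\subset\mu$ that adds one cell at a time, and insert the diagrams $(\lambda-i\eps_r)\cup\mu^{(i)}$.

The construction of \S\ref{ssec:setup}, with one step and two rows, gives a projective line $\ell_j$ that joins $I_{\lambda^{j-1}}$ to $I_{\lambda^j}$. Glue these lines into a chain $C=\ell_1\cup\dots\cup\ell_d$ with marked points $c_0,\dots,c_d$. It maps to $H_N$. We first show that
\begin{equation}\label{eq:H1}
H^1\big(C,\Lambda^n(I/xI)\big)=0\qquad(n\ge0).
\end{equation}

On $\ell_j$ the second sequence in~\eqref{eq:taut} is $0\to\cO(1)\to E\to\cO(-1)\to0$, and it splits equivariantly for the torus. So on $\ell_j$ the sheaf $I/xI$ is an equivariant direct sum of $\cO(1)$, $\cO(-1)$ and trivial line bundles. The fiber of $I/xI$ at a marked point has distinct weights, one for each row. Hence the fiber of each summand is the line of one row. For $\cO(1)$ this is the row $r$ at $c_{j-1}$ and the receiving row at $c_j$. For $\cO(-1)$ it is the other way round. The trivial summands belong to the remaining rows.

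These decompositions match at the nodes. So $I/xI$ is a direct sum of line bundles on $C$, and $\Lambda^n(I/xI)$ is a direct sum of products $L$ of $n$ different summands. Put $\chi_j=1$ if a factor of $L$ occupies the row $r$ at $c_j$, and $\chi_j=0$ otherwise. Then $\deg L|_{\ell_j}=\chi_{j-1}-\chi_j$. Thus $L$ has degree at least $-1$ on every connected subchain.

If $H^1(C,L)\ne0$, then $\omega_C\otimes L^{-1}$ has a nonzero section. Let $C'$ be a maximal connected subchain on no component of which this section vanishes identically. It restricts to a section of $\omega_{C'}\otimes L^{-1}$ with finitely many zeros, which forces $\deg L|_{C'}\le-2$. This contradiction proves~\eqref{eq:H1}.

Proposition~\ref{prop:relations} with $G=\cO_C[1]$ now gives $H^1(C,\cJ)=0$. Hence $R_N\to H^0(C,P)$ is surjective. Put
\[
J_j^-=\bigcap_{i\le j}J_{\lambda^i},\qquad J_j^+=\bigcap_{i\ge j}J_{\lambda^i}.
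\]
An element $g\in J_{\lambda^j}$ defines a section of $P$ that vanishes at $c_j$. So there is a section equal to $0$ on $\ell_1,\dots,\ell_j$ and to $g$ on the other lines. Lift it to $g'\in R_N$. Then $g'\in J_j^-$ and $g-g'\in J_j^+$. We have proved that
\[
J_{\lambda^j}=J_j^-+J_j^+ .
\]

We finish with the two-chain argument used in~\cite{KM}. The ideals $J_j^-$ decrease and the ideals $J_j^+$ increase. Any two flags in a finite-dimensional space have a common adapted basis. Choose one in every bidegree of $R_N$. Then each $J_{\lambda^j}$ is spanned by basis vectors. The indices $j$ for which a given basis vector lies in $J_{\lambda^j}$ form the union of an initial and a final segment. The dual basis has the properties stated in the theorem, and subspaces spanned by subsets of one basis generate a distributive lattice.
\end{proof}

\begin{corollary}\label{cor:intervals}
In the situation of Theorem~\ref{thm:B} put $\lambda^j=\lambda-j\eps_a+j\eps_b$ for $0\le j\le d$. The number of basis vectors in Theorem~\ref{thm:A} with interval $[i,j]$ is $N!/2^{\,j-i+e}$, where $e$ counts how many of the inequalities $i>0$ and $j<d$ hold. In particular, $\dim\sum_j\GH_{\lambda^j}=N!\,(1+d/2)$.
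\end{corollary}
\begin{proof}
By Theorem~\ref{thm:B}, exactly $N!/2^{j-i}$ basis vectors have an interval containing $[i,j]$. The first claim follows by inclusion--exclusion. A nonempty interval has one more element than it has adjacent pairs, so the sum has dimension $(d+1)N!-dN!/2$.
\end{proof}

\begin{remark}\label{rem:nested}
The sets $A_i$ in Theorem~\ref{thm:C} cannot be arbitrary. Take $\nu=(4,2)$. The sets $\{0,1\},\{0,2\},\{1,2\}$ with all $l_i=1$ produce the same seven diagrams as $A_1=A_2=\{0,1,2\}$ with $(l_1,l_2)=(1,2)$. So the intersection has dimension $N!\,\gamma(1,2)\gamma(2,1)=\frac5{36}N!$, whereas the product formula for the first data would give $\frac18N!$.
\end{remark}

\begin{remark}\label{rem:nonlocal}
In both pairs $(3),(1,1,1)$ and $(2,2,2),(3,3)$, the two differences are a horizontal and a vertical domino. For the first pair the intersection has dimension $1=3!/6$. For the second it has dimension at least $125>6!/6$, as we now check.

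Put $g=x^2-cy$ and $h=y^2-cx$. For $c\ne0$ the ideals $(xg,h)$ and $(g,yh)$ have the same cycle, consisting of a triple point and three simple points. So both fibers of $P_6$ surject onto the ring of functions on one orbit, which is $\C[\sS_6/\sS_3]$. As $c\to0$ the ideals tend to $I_{(3,3)}$ and $I_{(2,2,2)}$. By semicontinuity $R_6/(J_{(3,3)}+J_{(2,2,2)})$ contains this $\sS_6$-module, of dimension $120$.

Let $\phi=\Delta_{(2,1)}(1,2,3)\,\Delta_{(2,1)}(4,5,6)$. Up to a scalar it is the only polynomial of degree $4$ that is alternating for $\sS_3\times\sS_3$. Evaluate $\phi(\partial)\Delta_{(3,3)}$ with the first three points at $(0,0)$ and the others at $(1,1)$. The result is $\pm36$ times the determinant of the $1$-jets of $1,x,x^2,y,xy,x^2y$ at these two points, which is nonzero. So $\phi\notin J_{(3,3)}$, and by symmetry $\phi\notin J_{(2,2,2)}$. By its uniqueness, $\phi$ is not in the sum of the two ideals. It generates the $5$-dimensional Specht module $\mathrm{Sp}_{(2,2,2)}$, which does not occur in $\C[\sS_6/\sS_3]$.
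\end{remark}

\appendix

\section{The specialization \texorpdfstring{$q=t=1$}{q=t=1}}\label{app:special}

At $q=1$ a modified Macdonald polynomial is the product of the polynomials of its columns~\cite[VI.8]{Mac}. Equivalently,
\[
\widetilde H_\lambda(X;1,t)=\prod_{a\ge0}g_a^{\lambda_a},\qquad g_a=\frac{\widetilde H_{(1^{a+1})}}{\widetilde H_{(1^a)}},\qquad
\widetilde H_{(1^n)}=(1-t)\cdots(1-t^n)\,h_n\Big[\frac X{1-t}\Big].
\]
Also $u_{i,a}(B)=t^a$ at $q=1$. So the sum~\eqref{eq:char} becomes
\begin{equation}\label{eq:factor}
\widetilde H_\nu(X;1,t)\prod_{i=1}^d\Gamma_i,\qquad
\Gamma_i=\sum_{\substack{D\subset A_i\\|D|=l_i}}\ \prod_{a\in D}g_a\prod_{a\in D,\ b\in A_i\setminus D}\frac1{1-t^{a-b}} .
\end{equation}

\begin{proposition}\label{prop:special}\leavevmode
\begin{enumerate}
\item An $\sS_N$-module with character~\eqref{eq:char} has dimension $N!\prod_i\gamma(l_i,m_i)$.
\item If all $k_i=2$, then~\eqref{eq:char} equals $h_2^dp_1^{N-2d}$ at $q=t=1$.
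\end{enumerate}
\end{proposition}
\begin{proof}
Write $t=\exp\eta$ and $[n]=(1-t^n)/(1-t)$.

(1) The substitution $p_1=1$, $p_2=p_3=\dots=0$ sends a Frobenius character to the graded dimension divided by $N!$. It sends $g_a$ to $[a+1]/(a+1)$, so the first factor in~\eqref{eq:factor} tends to $1$ as $t\to1$. Fix $i$ and drop it from the notation. Put $z_a=1-t^{-a-1}$, and let $f(z)=\sum f_nz^n$ be the series that defines $\gamma(l,m)$. Then
\[
\frac{[a+1]}{a+1}=\frac{\eta}{t-1}\cdot\frac1{(1-z_a)^mf(z_a)},\qquad\frac1{1-t^{a-b}}=\frac{1-z_a}{z_b-z_a}.
\]
Summing over the complements $D'=A\setminus D$, we find
\[
\Gamma=\Big(\frac\eta{t-1}\Big)^l\prod_{a\in A}\frac1{f(z_a)}\cdot
\sum_{|D'|=m}\frac{\prod_{b\in D'}f(z_b)}{\prod_{b\in D',\,a\in A\setminus D'}(z_b-z_a)} .
\]
The factor in front tends to $1$. Expand the numerator in Schur polynomials $s_\kappa(z_b:b\in D')$. By the Laplace expansion of an alternant, the sum over $D'$ turns $s_\kappa$ into $s_{\kappa-(l^m)}(z_a:a\in A)$ if $\kappa\supset(l^m)$, and into $0$ otherwise. All $z_a$ tend to $0$. So $\Gamma$ tends to the coefficient of $s_{(l^m)}$ in $f(z_1)\cdots f(z_m)$. By the Cauchy and Jacobi--Trudi identities this coefficient is $\gamma(l,m)$.

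(2) Expanding in power sums, we get
\[
\widetilde H_{(1^n)}=\frac{[1]\cdots[n]}{n!}\Big(p_1^n+\binom n2\frac{1-t}{1+t}\,p_2p_1^{n-2}+O(\eta^2)\Big),
\qquad\text{so}\qquad g_a=p_1+a\eta\,\frac{e_2}{p_1}+O(\eta^2).
\]
For $A_i=\{a,b\}$ this gives
\[
\Gamma_i=\frac{t^bg_a-t^ag_b}{t^b-t^a}\ \longrightarrow\ p_1-\frac{e_2}{p_1}=\frac{h_2}{p_1}.
\]
The first factor in~\eqref{eq:factor} tends to $p_1^{N-d}$, and the claim follows.
\end{proof}

\end{document}
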